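\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exam}[thm]{Example}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\inc{\operatorname{inc}}
\newcommand\st{\operatorname{st}}
\newcommand\rk{\operatorname{rk}}
\newcommand\gap{\operatorname{gap}}
\newcommand\tpo{(\mathbf{3}+\mathbf{1})}

\title[Siegl's lower bound via cyclic words]{Siegl's lower bound for chromatic
symmetric functions in height three and for two-row shapes via cyclic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siegl conjectured that, for a $\tpo$-free poset $P$, the coefficient of
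$e_\lambda$ in the chromatic symmetric function of the incomparability graph of
$P$ is at least the number of strong $P$-tableaux of shape $\lambda$. We prove
this for every shape when $P$ has no chain of four elements, and for every
two-row shape when $P$ is a natural unit interval order. In both cases we place
a generating function for pairs of rooted cyclic words between the two sides of
the inequality. The conjecture in full generality remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{chromatic symmetric function} of a finite graph $G=(V,E)$ was defined
by Stanley \cite{Stanley1995} as
\[
  X_G(x):=\sum_{\kappa}\prod_{v\in V}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colorings of $G$ by positive integers. Much
of the work on this function concerns the incomparability graph $\inc(P)$ of a
$\tpo$-free poset $P$. For such a poset with $n$ elements, we write
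\[
  X_{\inc(P)}(x)=\sum_{\lambda\vdash n}c^P_\lambda\,e_\lambda(x).
\]
The terminology used in this section is collected in Section~\ref{sec:prelim}.

Gasharov \cite{Gasharov1996} showed that the Schur coefficients of
$X_{\inc(P)}(x)$ count $P$-tableaux. Stanley and Stembridge
\cite{Stanley1993,Stanley1995} predicted the stronger property of
$e$-positivity. Guay-Paquet \cite{GuayPaquet2013} reduced their conjecture to
natural unit interval orders, and Hikita then proved it.

\begin{thm}[\cite{Hikita2024}]\label{thm:Hikita}
If $P$ is $\tpo$-free, then $c^P_\lambda\ge0$ for every $\lambda$.
\end{thm}

A proof of the graded version, conjectured by Shareshian and Wachs
\cite{Shareshian2016}, was recently announced in \cite{OpenAI2026}.

Theorem~\ref{thm:Hikita} and Gasharov's rule imply that $c^P_\lambda$ is at most
the number of standard $P$-tableaux of shape $\lambda$. To obtain a bound in the
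other direction, Siegl \cite{Siegl2025} singled out the \emph{strong}
$P$-tableaux. Let $\st_P(\lambda)$ be the number of strong standard $P$-tableaux
of shape $\lambda$. He proposed the following strengthening of
Theorem~\ref{thm:Hikita}.

\begin{conj}[{\cite[Conjecture~1.3]{Siegl2025}}]\label{conj:Siegl}
Let $P$ be a $\tpo$-free poset with $n$ elements and let $\lambda\vdash n$. Then
\begin{equation}\label{eq:Siegl}
  c^P_\lambda\ge\st_P(\lambda).
\end{equation}
\end{conj}

The results of \cite{Siegl2025}, which build on \cite{BEPS2025,Hwang2024}, give
\eqref{eq:Siegl} for hooks and for two-column shapes. For natural unit interval
orders they also give it for the shapes $(k,2^a)$, for certain shapes close to
the greedy partition of $P$, and when $\inc(P)$ is a path.

Two other families were prominent in the work preceding
Theorem~\ref{thm:Hikita}. The first consists of the posets with no chain of four
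elements, that is, those for which $\inc(P)$ has independence number at most
three. For the natural unit interval orders of this kind, $e$-positivity is due
to Cho and Hong \cite{Cho2022}. The second consists of the two-row shapes, for
which $c^P_\lambda\ge0$ is due to Abreu and Nigro \cite{Abreu2023} and to Rok
and Szenes \cite{Rok2023}; see also \cite{Ganesh2026}.

\subsection{Main results}

We prove \eqref{eq:Siegl} for both of these families. Our first theorem settles
Conjecture~\ref{conj:Siegl} for posets of height at most three.

\begin{thm}\label{thm:height}
Let $d\ge3$, and let $P$ be a $\tpo$-free poset with $n$ elements whose chains
have at most $d$ elements. Then \eqref{eq:Siegl} holds for every
$\lambda\vdash n$ whose column lengths lie in $\{1,d-1,d\}$. If $P$ has no chain
of four elements, then \eqref{eq:Siegl} holds for every $\lambda\vdash n$.
\end{thm}

Our second theorem covers the two-row shapes in any height.

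\begin{thm}\label{thm:tworow}
Let $P$ be a natural unit interval order on $[n]$. Then \eqref{eq:Siegl} holds
for every $\lambda\vdash n$ with at most two rows. More generally, if $d\ge3$
and the chains of $P$ have at most $d$ elements, then \eqref{eq:Siegl} holds for
every $\lambda\vdash n$ whose column lengths lie in $\{1,2,d\}$.
\end{thm}

We do not prove Conjecture~\ref{conj:Siegl} in general, and we do not treat its
$q$-analog \cite[Conjecture~1.5]{Siegl2025}.

The two proofs follow one plan, and neither uses Theorem~\ref{thm:Hikita}. After
the columns of length $d$ are removed, the shape consists of a rectangle
followed by a single row. We replace each of these two blocks by a cyclic word
of chains with a distinguished letter, called its root. We then show that the
number of pairs of cyclic words whose roots are linked in $\inc(P)$ lies between
$\st_P(\lambda)$ and $c^P_\lambda$.

Several ingredients have precedents. Cyclic arrays describe the rectangular
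coefficients in the work of Stembridge \cite{Stembridge1992} and of
Clearman--Hyatt--Shelton--Skandera \cite{Clearman2016}. The idea of proving
two-row positivity by splitting one cyclic word into two appears in
\cite{Rok2023}, and the splitting itself is an exchange of tails as in
\cite{Gessel1985}. A lower bound requires us, in addition, to find enough
objects outside the image of such a splitting and to compare them with strong
tableaux, which are not cyclic.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:cyclic} we
introduce rooted cyclic words and reduce the main theorems to two polynomial
inequalities. The first inequality is proved in Section~\ref{sec:height} and the
second in Section~\ref{sec:tworow}.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. For a statement $Q$, let $\chi(Q)$ be $1$ if $Q$ holds
and $0$ otherwise. For polynomials $f$ and $g$ with integer coefficients,
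$f\ge g$ means that $f-g$ has no negative coefficient.

\subsection{Posets}

All posets are finite. For $x,y\in P$, we write $x\sim y$ if neither $x<_Py$ nor
$y<_Px$; in particular $x\sim x$. The graph $\inc(P)$ has vertex set $P$, and
distinct $x$ and $y$ are adjacent if $x\sim y$. The poset $P$ is
\emph{$\tpo$-free} if no element is adjacent to all three elements of a
three-element chain.

A poset $P$ on $[n]$ is a \emph{natural unit interval order} if there are real
numbers $a_1\le\dots\le a_n$ such that $i<_Pj$ exactly when $a_i+1<a_j$. Such a
poset is $\tpo$-free. Inequality signs without a subscript refer to the usual
order on $[n]$. Thus $x<_Py$ implies $x<y$, and
\begin{equation}\label{eq:natural}
  x\le x'<_Py'\le y\quad\Longrightarrow\quad x<_Py.
\end{equation}

Let $\mathcal{C}_k$ be the set of $k$-element chains of $P$. We identify
$\mathcal{C}_1$ with $P$. For chains $C=\{c_1<_P\dots<_Pc_k\}$ and
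$C'=\{c'_1<_P\dots<_Pc'_k\}$, we write
\[
  C\succ C'\quad\text{if $c_i>_Pc'_i$ for some $i$.}
\]
We call $C$ and $C'$ \emph{level} if $C\not\succ C'$ and $C'\not\succ C$, that
is, if $c_i\sim c'_i$ for all $i$. A chain $C$ and an element $v$ are
\emph{linked} if $v\sim w$ for some $w\in C$.

\subsection{Strong $P$-tableaux}

From now on, $P$ is $\tpo$-free. We follow the conventions of \cite{Siegl2025}.

\begin{defn}
A \emph{$P$-tableau} of shape $\lambda$ is a filling $T$ of the diagram of
$\lambda$ with elements of $P$ such that $T(i,j)<_PT(i+1,j)$ and
$T(i,j)\not>_PT(i,j+1)$ whenever these entries exist. It is \emph{standard} if
every element of $P$ occurs exactly once.

Suppose that $T$ has distinct entries. If $C$ is a column and $C'$ is the next
column, then the connected components of the subgraph of $\inc(P)$ induced on
$C\cup C'$ are called \emph{ladders}. We say that $T$ is \emph{strong} if, for
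all such $C$ and $C'$, no ladder has more elements in $C'$ than in $C$.
\end{defn}

We use only the following consequence of this definition.

\begin{lem}\label{lem:strong}
Let $C$ be a column of a strong $P$-tableau and let $C'$ be the next column.
Then every element of $C'$ is linked to $C$. If $|C|=|C'|$, then $C$ and $C'$
are level.
\end{lem}

\begin{proof}
The graph induced on $C\cup C'$ is bipartite, and its degrees are at most two
because $P$ is $\tpo$-free. Each ladder is therefore a path or an even cycle.
Having at least as many vertices in $C$ as in $C'$, it has a matching that
covers its vertices in $C'$. This proves the first claim.

If $|C|=|C'|$, we obtain a perfect matching between $C$ and $C'$. A relation
$c_i>_Pc'_i$ would force $c'_1,\dots,c'_i$ to be matched into
$\{c_1,\dots,c_{i-1}\}$, which is impossible. The relation $c'_i>_Pc_i$ is
excluded in the same way.
\end{proof}

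\subsection{$P$-analogs of symmetric functions}

We write $e_\lambda$, $h_\lambda$, $m_\lambda$, $p_\lambda$, and $s_\lambda$ for
the usual symmetric functions. Let $u_v$, for $v\in P$, be commuting variables.
The \emph{weight} $u^W$ of a chain, word, or tableau $W$ is the product of the
variables of its entries, counted with multiplicity. For a set $\mathcal{W}$ of
weighted objects, $u(\mathcal{W})$ is the sum of their weights.

Following Stanley \cite{Stanley1998}, let $f\mapsto f^P$ be the ring
homomorphism on symmetric functions given by $e_k^P=u(\mathcal{C}_k)$. A proper
coloring of $\inc(P)$ is a sequence of disjoint chains covering $P$. Hence the
Cauchy identity
\[
  \prod_{j\ge1}\sum_{k\ge0}e^P_kx_j^k=\sum_\lambda m^P_\lambda\,e_\lambda(x)
\]
shows that $c^P_\lambda$ is the coefficient of $\prod_{v\in P}u_v$ in
$m^P_\lambda$. Let $S^P_\lambda$ be the sum of the weights of the strong
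$P$-tableaux of shape $\lambda$ with distinct entries. The coefficient of the
same monomial in $S^P_\lambda$ is $\st_P(\lambda)$, so \eqref{eq:Siegl} follows
from
\begin{equation}\label{eq:goal}
  m^P_\lambda\ge S^P_\lambda.
\end{equation}

We need Gasharov's theorem in the form that allows repeated entries.

\begin{thm}[\cite{Gasharov1996}; see also \cite{BEPS2025,Stanley1998}]
\label{thm:Gasharov}
For a $\tpo$-free poset $P$, the polynomial $s^P_\lambda$ is the sum of the
weights of all $P$-tableaux of shape $\lambda$.
\end{thm}

\section{Rooted cyclic words}\label{sec:cyclic}

This section defines the generating functions that we place between the two
sides of \eqref{eq:goal} and proves two basic facts about them.

\begin{defn}
Let $b\ge1$, and let $W=(C_1,\dots,C_b)$ be a word with letters in
$\mathcal{C}_k$. We call $W$ \emph{level} if $C_s$ and $C_{s+1}$ are level for
$1\le s<b$. We call $W$ \emph{cyclic} if
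\[
  C_1\not\succ C_2\not\succ\dots\not\succ C_b\not\succ C_1.
\]
The \emph{root} of a cyclic word is its first letter. Let $Z^{(k)}_b(C)$ be the
sum of the weights of the cyclic words of length $b$ with root $C$, and put
\[
  Z^{(k)}_b:=\sum_{C\in\mathcal{C}_k}Z^{(k)}_b(C),\qquad
  L^{(k)}_{b,c}:=
  \sum_{\substack{C\in\mathcal{C}_k,\ v\in P\\ C,\,v\text{ linked}}}
  Z^{(k)}_b(C)\,Z^{(1)}_c(v).
\]
\end{defn}

We say that $\mathcal{C}_k$ is \emph{acyclic} if the relation $\succ$ has no
directed cycle on $\mathcal{C}_k$. This always holds for $k=1$.

\begin{lem}\label{lem:exp}
If $\mathcal{C}_k$ is acyclic, then
\[
  1+\sum_{b\ge1}s^P_{(b^k)}z^b=\exp\sum_{b\ge1}Z^{(k)}_b\frac{z^b}{b}.
\]
In particular, $Z^{(1)}_b=p^P_b$.
\end{lem}

\begin{proof}
Define matrices $M$ and $D$, indexed by $\mathcal{C}_k$, by
$M_{C,C'}=\chi(C\not\succ C')u^{C'}$ and $D_{C,C'}=\chi(C\succ C')u^{C'}$. Then
$M+D=\mathbf{1}w$, where $\mathbf{1}$ is the all-ones column and $w$ is the row
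$(u^C)$. Since $D$ is nilpotent, we have
\[
  1=\det(I+zD)=\det(I-zM+z\mathbf{1}w)
   =\det(I-zM)\bigl(1+zw(I-zM)^{-1}\mathbf{1}\bigr).
\]
Theorem~\ref{thm:Gasharov} gives $wM^{b-1}\mathbf{1}=s^P_{(b^k)}$, so the
left-hand side of the asserted identity equals $1/\det(I-zM)$. So does the
right-hand side, because $Z^{(k)}_b$ is the trace of $M^b$. The last statement
follows from $s_{(b)}=h_b$.
\end{proof}

The next lemma extends a cyclic word by a letter that is level with its root.
The new letter cannot always be inserted next to the root, so we count the
available positions over all rotations.

\begin{lem}\label{lem:insert}
If $\mathcal{C}_k$ is acyclic, then for $b\ge1$ and $C\in\mathcal{C}_k$,
\[
  Z^{(k)}_{b+1}(C)\ge u^C\sum_{C'\text{ level with }C}Z^{(k)}_b(C').
\]
\end{lem}

\begin{proof}
Let $W=(C_1,\dots,C_b)$ run over the cyclic words of length $b$. If
$C_b\not\succ C$ and $C\not\succ C_1$, then $(C,C_1,\dots,C_b)$ is cyclic. Hence
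\begin{align*}
  Z^{(k)}_{b+1}(C)
  &\ge u^C\sum_Wu^W\bigl(1-\chi(C_b\succ C)-\chi(C\succ C_1)\bigr)\\
  &=u^C\sum_Wu^W\bigl(1-\chi(C_1\succ C)-\chi(C\succ C_1)\bigr).
\end{align*}
The equality holds because rotation is a weight-preserving bijection on cyclic
words. By acyclicity, $C_1\succ C$ and $C\succ C_1$ do not both hold. The last
factor is therefore $1$ if $C_1$ is level with $C$, and $0$ otherwise.
\end{proof}

Starting from $Z^{(k)}_1(C)=u^C$ and iterating, we obtain the following.

\begin{cor}\label{cor:level}
If $\mathcal{C}_k$ is acyclic, then $Z^{(k)}_b(C)$ is at least the sum of the
weights of the level words of length $b$ that end with $C$. By reversal, the
same holds for the level words that begin with $C$.
\end{cor}

The main theorems rest on the next two propositions, which are proved in
Sections~\ref{sec:height} and~\ref{sec:tworow}.

\begin{prop}\label{prop:height}
Let $d\ge3$, and let $P$ be a $\tpo$-free poset whose chains have at most $d$
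elements. For $b,c\ge0$ and $\mu=(b+c,b^{d-2})$, we have $m^P_\mu\ge S^P_\mu$.
If $b,c\ge1$, then
\[
  m^P_\mu\ge L^{(d-1)}_{b,c}\ge S^P_\mu.
\]
\end{prop}

\begin{prop}\label{prop:tworow}
Let $P$ be a natural unit interval order. For $b,c\ge0$ and $\mu=(b+c,b)$, we
have $m^P_\mu\ge S^P_\mu$. If $b,c\ge1$, then
\[
  m^P_\mu\ge L^{(2)}_{b,c}\ge S^P_\mu.
\]
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:height} and~\ref{thm:tworow}]
Suppose that the chains of $P$ have at most $d$ elements. Then $e^P_k=0$ for
$k>d$, so $f^P$ depends only on the polynomial $f(y_1,\dots,y_d)$. If $\lambda$
has more than $d$ rows, then both sides of \eqref{eq:goal} vanish.

Otherwise, let $j$ be the number of columns of length $d$, and let $\mu$ be the
shape that remains when they are deleted. In $d$ variables we have
$m_\lambda=e_d^{\,j}m_\mu$; compare \cite[Theorem~4.37]{Hwang2024}. Deleting the
first $j$ columns of a strong tableau leaves a strong tableau. Thus
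\[
  m^P_\lambda=(e^P_d)^jm^P_\mu\quad\text{and}\quad
  (e^P_d)^jS^P_\mu\ge S^P_\lambda.
\]
For the shapes in the two theorems, \eqref{eq:goal} now follows from
Propositions~\ref{prop:height} and~\ref{prop:tworow}. When $d=3$, every shape
with at most three rows has its column lengths in $\{1,d-1,d\}$.
\end{proof}

\section{Columns of lengths $d-1$ and $1$}\label{sec:height}

In this section we prove Proposition~\ref{prop:height}, and $P$ and $d$ are as
in its statement.

For $v\in P$, let $\rk(v)\in[d]$ be the largest size of a chain with top element
$v$. The ranks of the elements of a chain $C\in\mathcal{C}_{d-1}$ take every
value in $[d]$ except one, which we denote by $\gap(C)$.

\begin{lem}\label{lem:gap}
If $C,C'\in\mathcal{C}_{d-1}$ and $C\succ C'$, then $\gap(C)<\gap(C')$. Hence
$\mathcal{C}_{d-1}$ is acyclic, and two chains with the same gap are level.
\end{lem}

\begin{proof}
The $i$-th element $c_i$ of $C$ has rank $i$ if $i<\gap(C)$, and rank $i+1$
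otherwise. If $c_i>_Pc'_i$, then $\rk(c_i)=i+1$ and $\rk(c'_i)=i$. Therefore
$\gap(C)\le i<\gap(C')$.
\end{proof}

We first express $m^P_\mu$ exactly in terms of cyclic words.

\begin{lem}\label{lem:exact}
For $b,c\ge1$, we have $m^P_{(b^{d-1})}=Z^{(d-1)}_b$ and
\[
  m^P_{(b+c,b^{d-2})}=Z^{(d-1)}_bZ^{(1)}_c-K_{b,c},
  \qquad\text{where}\quad
  K_{b,c}=
  \begin{cases}
    (e^P_d)^c\,Z^{(d-1)}_{b-c}&\text{if $b>c$,}\\
    d\,(e^P_d)^b&\text{if $b=c$,}\\
    (e^P_d)^b\,Z^{(1)}_{c-b}&\text{if $b<c$.}
  \end{cases}
\]
\end{lem}

\begin{proof}
We compute in the variables $y_1,\dots,y_d$ and put $y^*_i=\prod_{j\ne i}y_j$.
Then $s_{(b^{d-1})}(y)=h_b(y^*)$ and $m_{(b^{d-1})}(y)=p_b(y^*)$. The first
identity follows from Lemmas~\ref{lem:exp} and~\ref{lem:gap}. For the second, we
write
\[
  p_b(y^*)p_c(y)=\sum_{i\ne j}(y^*_i)^by_j^c+\sum_i(y^*_i)^by_i^c.
\]
The first sum is $m_{(b+c,b^{d-2})}(y)$. Since $y^*_iy_i=e_d(y)$, the second sum
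is $e_d^{\,c}p_{b-c}(y^*)$, $d\,e_d^{\,b}$, or $e_d^{\,b}p_{c-b}(y)$ in the
three respective cases.
\end{proof}

Next we show that the pairs of cyclic words with unlinked roots account for the
whole of the subtracted term.

\begin{lem}\label{lem:absorb}
For $b,c\ge1$, we have $Z^{(d-1)}_bZ^{(1)}_c-L^{(d-1)}_{b,c}\ge K_{b,c}$.
\end{lem}

\begin{proof}
A chain $C\in\mathcal{C}_{d-1}$ and an element $v$ are unlinked exactly when
$C\cup\{v\}$ is a chain $T=\{t_1<_P\dots<_Pt_d\}$. The left-hand side is
therefore $\sum_{i=1}^dB_{b,c}[i]$, where
\[
  B_{b,c}[i]:=\sum_{T\in\mathcal{C}_d}
  Z^{(d-1)}_b(T\setminus\{t_i\})\,Z^{(1)}_c(t_i).
\]
Set $F_0[i]=G_0[i]=1$, and for $b,c\ge1$ set
\[
  F_b[i]:=\sum_{\gap(C)=i}Z^{(d-1)}_b(C),\qquad
  G_c[i]:=\sum_{\rk(v)=i}Z^{(1)}_c(v).
\]
We claim that, for $b,c\ge1$,
\begin{equation}\label{eq:sandwich}
  F_b[i]\,G_c[i]\ge B_{b,c}[i]\ge e^P_d\,F_{b-1}[i]\,G_{c-1}[i].
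\end{equation}
Every $T\in\mathcal{C}_d$ satisfies $\rk(t_i)=\gap(T\setminus\{t_i\})=i$, which
gives the first inequality. Chains with the same gap are level, and so are
elements of the same rank. Hence Lemma~\ref{lem:insert} yields
\[
  Z^{(d-1)}_b(T\setminus\{t_i\})\ge u^{T\setminus\{t_i\}}F_{b-1}[i]
  \quad\text{and}\quad
  Z^{(1)}_c(t_i)\ge u_{t_i}G_{c-1}[i],
\]
the cases $b=1$ and $c=1$ being equalities. Multiplying these and summing over
$T$ gives the second inequality in \eqref{eq:sandwich}.

Let $k=\min(b,c)$. Repeated use of \eqref{eq:sandwich} gives
\[
  B_{b,c}[i]\ge(e^P_d)^kF_{b-k}[i]\,G_{c-k}[i].
\]
At least one of the last two factors is $1$, and the sum of the right-hand side
over $i\in[d]$ is $K_{b,c}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Let $b,c\ge1$. Lemmas~\ref{lem:exact} and~\ref{lem:absorb} give
$m^P_\mu\ge L^{(d-1)}_{b,c}$. By Lemma~\ref{lem:strong}, a strong tableau of
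shape $\mu$ consists of a level word $(C_1,\dots,C_b)$ in $\mathcal{C}_{d-1}$
followed by a level word $(v_1,\dots,v_c)$ in $P$, where $C_b$ and $v_1$ are
linked. Corollary~\ref{cor:level}, applied to both words, gives
$L^{(d-1)}_{b,c}\ge S^P_\mu$.

If exactly one of $b$ and $c$ is zero, then $m^P_\mu$ equals $Z^{(1)}_c$ or
$Z^{(d-1)}_b$, and Corollary~\ref{cor:level} applies directly. The case $b=c=0$
is trivial.
\end{proof}

\begin{exam}
Let $\inc(P)$ be the path $1-2-3-4-5$, and take $d=3$ and $\mu=(3,2)$. The
coefficients of $u_1\cdots u_5$ in $Z^{(2)}_2Z^{(1)}_1$ and in
$K_{2,1}=e^P_3e^P_2$ are $8$ and $1$, so $c^P_\mu=7$. Three of the eight pairs
have unlinked roots, namely $(\{3,5\},1)$, $(\{1,5\},3)$, and $(\{1,3\},5)$. The
other five correspond to the five strong standard tableaux.
\end{exam}

\section{Two-row shapes}\label{sec:tworow}

In this section $P$ is a natural unit interval order, and we prove
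Proposition~\ref{prop:tworow}. If $P$ has a chain of four elements, then
$\mathcal{C}_2$ is not acyclic, so both inequalities need new arguments. The
first is proved in Sections~\ref{sub:cut} and~\ref{sub:splice}, and the second
in Section~\ref{sub:close}.

\subsection{Cutting a loop}\label{sub:cut}

A \emph{loop of length $a$} is a map $\gamma:\ZZ\to P$ such that
$\gamma_{s+a}=\gamma_s$ and $\gamma_s\not>_P\gamma_{s+1}$ for all $s$. Its
weight is $u_{\gamma_1}\cdots u_{\gamma_a}$. Let $\mathcal{O}_a$ be the set of
these loops, so that $u(\mathcal{O}_a)=p^P_a$ by Lemma~\ref{lem:exp}. The shift
$\gamma^{(k)}$ is given by $\gamma^{(k)}_s=\gamma_{s+k}$.

\begin{defn}
For loops $\gamma$ and $\eta$ of any lengths, we write $\gamma\lhd_s\eta$ if
$\gamma_{s+1}<_P\eta_s$. The two loops \emph{touch at time $s$} if neither
$\gamma\lhd_s\eta$ nor $\eta\lhd_s\gamma$.
\end{defn}

It follows from \eqref{eq:natural} that
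\begin{equation}\label{eq:below}
  \gamma\lhd_s\eta\quad\Longrightarrow\quad
  \gamma_s<\eta_s\ \text{ and }\ \gamma_{s+1}<\eta_{s+1}.
\end{equation}
Indeed, $\gamma_s\ge\eta_s$ would give $\gamma_s>_P\gamma_{s+1}$, and
$\eta_{s+1}\le\gamma_{s+1}$ would give $\eta_s>_P\eta_{s+1}$. Hence $\lhd_s$ is
asymmetric and transitive. Moreover, if two loops do not touch during an
interval of times, then the same one is the lower throughout that interval.

Let $a\ge b\ge1$ and $\omega\in\mathcal{O}_{a+b}$. If $\omega$ and
$\omega^{(b)}$ never touched, then the periodic sequence
$\omega_0,\omega_b,\omega_{2b},\dots$ would be strictly monotone by
\eqref{eq:below}. So there is a least time $t\ge0$ at which they touch, and
$t<a+b$. Define $\Phi(\omega)=(\gamma,\eta)$, where $\gamma$ has period $a$,
$\eta$ has period $b$, and
\[
  \gamma_s=\omega_s\quad(t-a<s\le t),\qquad
  \eta_s=\omega_s\quad(t<s\le t+b).
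\]
The two new steps are
\begin{equation}\label{eq:newsteps}
  (\gamma_t,\gamma_{t+1})=(\omega_t,\omega_{t+b+1})\quad\text{and}\quad
  (\eta_t,\eta_{t+1})=(\omega_{t+b},\omega_{t+1}).
\end{equation}
By the choice of $t$, both $\gamma$ and $\eta$ are loops.

\begin{lem}\label{lem:cut}
The map $\Phi:\mathcal{O}_{a+b}\to\mathcal{O}_a\times\mathcal{O}_b$ is a
weight-preserving injection. With the above notation, $t$ is the least
nonnegative time at which $\gamma$ and $\eta$ touch. If $t\ge1$, then one of the
following holds:
\begin{enumerate}
\item[(A)] $\gamma\lhd_s\eta$ for $0\le s<t$, and
  $\gamma_{s+1}<_P\gamma_{s+b}$ for $0\le s\le t-b$;
\item[(B)] $\eta\lhd_s\gamma$ for $0\le s<t$, and
  $\gamma_{s+b+1}<_P\gamma_s$ for $0\le s<t-b$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:newsteps} and the fact that $\omega$ is a loop, $\gamma$ and $\eta$
touch at time $t$. Let $t\ge1$.

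Suppose first that $\omega\lhd_s\omega^{(b)}$ for $0\le s<t$. By
\eqref{eq:below},
\begin{equation}\label{eq:spiral}
  \omega_s<\omega_{s+b}=\omega_{s-a}\qquad(0\le s\le t).
\end{equation}
For $0\le s\le t$, we have $\eta_s=\omega_{s+kb}$ with $k\ge1$ and
$t<s+kb\le t+b$. We also have $\gamma_s=\omega_{s+la}$ with $l\ge0$ and
$t-a<s+la\le t$. Repeated use of \eqref{eq:spiral} gives
$\eta_s\ge\omega_{s+b}$ and $\gamma_s\le\omega_s$. Therefore
\[
  \gamma_{s+1}\le\omega_{s+1}<_P\omega_{s+b}\le\eta_s\qquad(0\le s<t).
\]
If moreover $s+b\le t$, then $\omega_{s+b}=\gamma_{s+b}$, because $t-a<b$. Thus
(A) follows from \eqref{eq:natural}.

Otherwise $\omega^{(b)}\lhd_s\omega$ for $0\le s<t$. The inequality in
\eqref{eq:spiral} is then reversed, and the same argument gives
\[
  \eta_{s+1}\le\omega_{s+b+1}<_P\omega_s\le\gamma_s\qquad(0\le s<t).
\]
If $s+b+1\le t$, then $\omega_{s+b+1}=\gamma_{s+b+1}$, and (B) follows.

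In all cases $(\gamma,\eta)$ determines $t$, and hence determines $\omega$.
\end{proof}

\subsection{Splicing two loops}\label{sub:splice}

Fix $b,c\ge1$ and let $a=b+c$. A pair $(\alpha,\beta)\in\mathcal{O}_b^2$ is
\emph{parallel} if $\alpha\lhd_s\beta$ for all $s$. Reading the chains
$\{\alpha_{s+1},\beta_s\}$ for $s=0,\dots,b-1$ identifies the parallel pairs
with the cyclic words of length $b$ in $\mathcal{C}_2$. The root is
$\{\alpha_1,\beta_0\}$.

Let $\mathcal{T}$ be the set of triples $(\alpha,\beta,\tau)$ with
$(\alpha,\beta)$ parallel and $\tau\in\mathcal{O}_c$. Let
$\mathcal{U}\subseteq\mathcal{T}$ consist of the triples in which
$\{\alpha_1,\beta_0\}$ and $\tau_0$ are unlinked. Then
\begin{equation}\label{eq:LTU}
  L^{(2)}_{b,c}=u(\mathcal{T})-u(\mathcal{U}).
\end{equation}

\begin{defn}
For $(\alpha,\beta,\tau)\in\mathcal{T}$, let $r\ge0$ be the least time at which
$\tau$ touches $\alpha$ or $\beta$, with $r=\infty$ if there is none. If $r$ is
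finite, put $(\xi,\eta)=(\alpha,\beta)$ when $\tau$ touches $\alpha$ at time
$r$, and $(\xi,\eta)=(\beta,\alpha)$ otherwise. The triple is \emph{early} if
$r<c$ and either
\[
  r<b,\qquad\text{or}\qquad r=b\ \text{ and }\ \xi\lhd_0\tau.
\]
Let $\mathcal{E}$ be the set of early triples.
\end{defn}

\begin{lem}\label{lem:splice}
We have $m^P_{(a,b)}\ge u(\mathcal{E})$.
\end{lem}

\begin{proof}
Since $m_{(a,b)}=p_ap_b-p_{a+b}$, it suffices to give a weight-preserving
injection $\Psi:\mathcal{E}\to\mathcal{O}_a\times\mathcal{O}_b$ whose image is
disjoint from that of $\Phi$. Define $\Psi(\alpha,\beta,\tau)=(\gamma,\eta)$,
where $\gamma$ has period $a$ and
\[
  \gamma_s=\tau_s\quad(r-c<s\le r),\qquad
  \gamma_s=\xi_s\quad(r<s\le r+b).
\]
The new steps are
\begin{equation}\label{eq:splicesteps}
  (\gamma_r,\gamma_{r+1})=(\tau_r,\xi_{r+1})\quad\text{and}\quad
  (\gamma_{r+b},\gamma_{r+b+1})=(\xi_r,\tau_{r+1}).
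\end{equation}
As $\tau$ and $\xi$ touch at time $r$, the sequence $\gamma$ is a loop. Since
$r<c$, we have $\gamma_s=\tau_s$ for $0\le s\le r$.

We first show that $\Psi$ is injective. By \eqref{eq:splicesteps}, $\gamma$ and
$\gamma^{(b)}$ touch at time $r$. Let $0\le s<r$. If $\xi\lhd_s\tau$, then
$r\le b$ gives
\[
  \gamma_{s+b+1}=\xi_{s+1}<_P\tau_s=\gamma_s.
\]
If $\tau\lhd_s\xi$, then also $\tau\lhd_0\xi$. In this case $r<b$, and
\[
  \gamma_{s+1}=\tau_{s+1}<_P\xi_s=\gamma_{s+b}.
\]
Hence $r$ is the least nonnegative time at which $\gamma$ and $\gamma^{(b)}$
touch. So $\gamma$ determines $r$, $\tau$, and $\xi$. Finally, $\alpha$ is the
lower of $\xi$ and $\eta$, and $\beta$ is the other.

Now suppose that $(\gamma,\eta)$ lies in the image of $\Phi$, and let $t$ be as
in Lemma~\ref{lem:cut}. For $0\le s<r$, the loops $\gamma$ and $\eta$ do not
touch, because $\tau$ and $\eta$ do not.

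\textbf{Case 1:} $\xi=\alpha$. For $r\le s<r+b$, we have
$\gamma_{s+1}=\alpha_{s+1}<_P\beta_s$, that is, $\gamma\lhd_s\eta$. Thus
$t\ge r+b$ and (A) holds. Taking $s=r$ in (A) gives $\alpha_{r+1}<_P\alpha_r$,
which is impossible for a loop.

\textbf{Case 2:} $\xi=\beta$. At time $r$, the loop $\tau$ touches $\beta$ but
not $\alpha$. The relation $\tau\lhd_r\alpha$ would imply $\tau\lhd_r\beta$, so
$\alpha\lhd_r\tau$. Together with $\alpha\lhd_s\beta$, this gives
$\alpha_{s+1}<_P\gamma_s$ for $r\le s\le r+b$. Thus $t\ge r+b+1$ and (B) holds.
Taking $s=r$ in (B) gives $\tau_{r+1}<_P\tau_r$, which is again impossible.
\end{proof}

\begin{lem}\label{lem:late}
We have $u(\mathcal{E})\ge L^{(2)}_{b,c}$.
\end{lem}

\begin{proof}
By \eqref{eq:LTU}, it suffices to give a weight-preserving injection from
$\mathcal{T}\setminus\mathcal{E}$ to $\mathcal{U}$. A triple
$(\alpha,\beta,\tau)$ that is not early has $r\ge1$, so exactly one of the
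following cases occurs.

\textbf{Case 1:} $\tau\lhd_0\alpha$. Then $\tau_1<_P\alpha_0<_P\beta_{-1}$, and
we send the triple to $(\alpha^{(-1)},\beta^{(-1)},\tau^{(1)})$.

\textbf{Case 2:} $\beta\lhd_0\tau$. Then $\alpha_2<_P\beta_1<_P\tau_0$, and we
send the triple to $(\alpha^{(1)},\beta^{(1)},\tau)$.

\textbf{Case 3:} $\alpha\lhd_0\tau\lhd_0\beta$. Suppose first that $c\le b$.
Then $r\ge c$, so $\alpha\lhd_s\tau\lhd_s\beta$ for $0\le s<c$. Let $j\ge0$ be
least with $\tau_{j+1}\ge\tau_0$. Then $j<c$, and
\[
  \alpha_{j+1}<_P\tau_j\le\tau_0\le\tau_{j+1}<_P\beta_j.
\]
Hence $\alpha_{j+1}<_P\tau_0<_P\beta_j$, and we send the triple to
$(\alpha^{(j)},\beta^{(j)},\tau)$. This is injective because $j$ depends only on
$\tau$.

Suppose now that $c>b$. Then $r\ge b$. Moreover, $\tau$ does not touch $\alpha$
at time $b$, since otherwise the triple would be early. So $\alpha\lhd_s\tau$
for $0\le s\le b$, and $\tau\lhd_s\beta$ for $0\le s<b$. It follows that
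\[
  \alpha_{s+2}<_P\tau_{s+1}<_P\beta_s\qquad(0\le s<b).
\]
By periodicity, $(\alpha^{(1)},\beta)$ is parallel, and we send the triple to
$(\alpha^{(1)},\beta,\tau^{(1)})$.

In each case the map is injective and takes values in $\mathcal{U}$. The three
images are disjoint, because the new $\tau_0$ lies respectively below, above,
and between the two elements of the new root.
\end{proof}

\subsection{Closing up a level word}\label{sub:close}

It remains to find a substitute for Corollary~\ref{cor:level} when $k=2$.

\begin{lem}\label{lem:close}
Let $V\subseteq P$ and $b\ge1$. Among the words of length $b$ in
$\mathcal{C}_2$, there is a weight-preserving injection from the level words
whose last letter meets $V$ to the cyclic words whose root meets $V$.
\end{lem}

\begin{proof}
We regard a cyclic word as a directed circular arrangement with one position
marked as the root. A \emph{break} is a step from one position to the next at
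which the two letters are not level. Let $W=(C_1,\dots,C_b)$ be a level word,
and write $C_s=\{x_s<_Py_s\}$.

If $C_b\not\succ C_1$, we use the arrangement $C_1,\dots,C_b$ rooted at $C_b$.
Its only possible break is the step leaving the root. If $C_b\succ C_1$ and
$C_1\not\succ C_b$, then $b\ge3$, and we use the arrangement $C_b,\dots,C_1$
rooted at $C_b$. Its unique break is the step entering the root. On these words
the map is injective, and each image has at most one break.

In the remaining case, $C_b\succ C_1$ and $C_1\succ C_b$. Then exactly one of
$W$ and its reversal is \emph{opening}, by which we mean that it satisfies
\[
  x_b<_Px_1<_Py_1<_Py_b.
\]
We associate with each opening level word $W$ an unrooted arrangement $N(W)$
with two breaks.

Let $t$ be the largest index with $x_t\ge x_1$ or $y_t\le y_1$. Then
$1\le t<b$. For $s,s'>t$ we have $x_s<x_1<_Py_1<y_{s'}$, so $x_s<_Py_{s'}$.
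Therefore
\[
  J:=\bigl(\{x_{t+1},y_b\},\{x_{t+2},y_{b-1}\},\dots,\{x_b,y_{t+1}\}\bigr)
\]
is a level word in $\mathcal{C}_2$. Consider the condition
\begin{equation}\label{eq:R}
  x_1\sim x_{t+1}\quad\text{and}\quad x_b<_Px_t.
\end{equation}
Put $I=(C_t,\dots,C_1)$ if \eqref{eq:R} holds, and $I=(C_1,\dots,C_t)$
otherwise. Let $N(W)$ be the circular arrangement of $I$ followed by $J$.

If \eqref{eq:R} holds, then the steps from $I$ to $J$ and from $J$ to $I$
satisfy, respectively,
\[
  x_1\sim x_{t+1},\ \ y_1<_Py_b
  \qquad\text{and}\qquad
  x_b<_Px_t,\ \ y_{t+1}\sim y_t.
\]
Observe that $x_t\ge x_1$ implies \eqref{eq:R}. This follows from
\eqref{eq:natural}, since then $x_{t+1}<x_1\le x_t$, while $x_{t+1}\sim x_t$ and
$x_b<_Px_1$. So if \eqref{eq:R} fails, then $y_t\le y_1<y_{t+1}$. In that case
\eqref{eq:natural} shows that the two steps satisfy, respectively,
\[
  x_t\sim x_{t+1},\ \ y_t<_Py_b
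  \qquad\text{and}\qquad
  x_b<_Px_1,\ \ y_{t+1}\sim y_1.
\]
In both cases $N(W)$ is cyclic and has exactly two breaks. At the break entering
$J$ only the upper element ascends in $P$, and at the break leaving $J$ only the
lower element does. Hence $N(W)$ determines $I$, $J$, and $t$.

We claim that $N(W)$ determines $W$. If two different opening words $W$ and $W'$
gave the same $I$ and $J$, then one of them, say $W$, would satisfy \eqref{eq:R}
and the other would not. The word $W'$ would be obtained from $W$ by reversing
the first $t$ letters. Condition \eqref{eq:R} for $W'$ would then read
$x_t\sim x_{t+1}$ and $x_b<_Px_1$, and both of these hold. This contradiction
proves the claim.

We now choose the root. If $W$ is opening, we root $N(W)$ at the last letter of
$J$ when $x_b\in V$, and at the first letter of $J$ otherwise. If the reversal
$\overline{W}$ is opening, we root $N(\overline{W})$ at the position in $I$
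occupied by the first letter of $\overline{W}$, which is $C_b$. In either case
the root meets $V$. Whether the root lies in $J$ or in $I$ tells us which case
occurred, so the rooted word determines $W$. These images have two breaks, and
therefore differ from the earlier ones.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tworow}]
Let $b,c\ge1$. Lemmas~\ref{lem:splice} and~\ref{lem:late} give
$m^P_\mu\ge L^{(2)}_{b,c}$. By Lemma~\ref{lem:strong}, a strong tableau of shape
$\mu$ consists of a level word $(C_1,\dots,C_b)$ in $\mathcal{C}_2$ and a level
word $(v_1,\dots,v_c)$ in $P$, where $C_b$ meets $V=\{w\in P:w\sim v_1\}$. Fix
$v_1$, and apply Lemma~\ref{lem:close} to the first word and
Corollary~\ref{cor:level} to the second. Summing over $v_1$ gives
$L^{(2)}_{b,c}\ge S^P_\mu$.

Next, let $c=0$ and $b\ge1$. By Lemma~\ref{lem:cut} with $a=b$, the image of
$\Phi$ contains neither $(\alpha,\beta)$ nor $(\beta,\alpha)$ when
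$(\alpha,\beta)$ is parallel. Thus
\[
  2m^P_{(b,b)}=(p^P_b)^2-p^P_{2b}\ge2Z^{(2)}_b,
\]
and Lemma~\ref{lem:close} with $V=P$ gives $Z^{(2)}_b\ge S^P_{(b,b)}$.

Finally, if $b=0$ and $c\ge1$, then $m^P_\mu=Z^{(1)}_c\ge S^P_\mu$ by
Corollary~\ref{cor:level}. The case $b=c=0$ is trivial.
\end{proof}

\end{document}
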